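\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}

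\begin{document}

\title[Extremes of finite-range Gaussian lattice fields]{Extremes of finite-range Gaussian lattice fields: Universality of the scale-inhomogeneous formula and full replica symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to leading order, the maximum and the free energy of finite-range translation-invariant Gaussian fields on $\Z^d$, for every interaction and in every dimension. They are given by the formulas for a scale-inhomogeneous discrete Gaussian free field whose profile is the monotone rearrangement of the variogram. No isotropy, positivity or decay of correlations is assumed. The result follows from a majorizing measure theorem with asymptotically sharp constant, valid whenever the one-dimensional marginals of the spectral measure have boundedly many modes. As an application, we exhibit a local Hamiltonian on $\Z^3$ whose field lies in the strongly correlated regime. We compute its maximum and show that its overlap distribution is ultrametric and has a continuous part.
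\end{abstract}

\maketitle

\section{Introduction}

The extremes of log-correlated Gaussian fields are by now understood in great detail. For the two-dimensional discrete Gaussian free field (DGFF) one knows the order of the maximum \cite{BDG}, its limit law \cite{BDZ} and the full extremal process \cite{BL}. Behind this work lies a more general question: how does the covariance of a strongly correlated Gaussian field determine its extremes? The scale-inhomogeneous DGFF is the standard test case. In the bulk of a box of side length $N$, its covariance is
\begin{equation}\label{eq:sidgff}
\log N\cdot\cI\Big(1-\frac{\log_+|v-w|}{\log N}\Big)+O(1),
\end{equation}
where the profile $\cI$ increases from $\cI(0)=0$ to $\cI(1)=1$. Let $\hat\cI$ be the concave hull of $\cI$. For piecewise linear profiles, Arguin and Ouimet \cite{AO} showed that the maximum is asymptotic to
\begin{equation}\label{eq:AO}
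2\log N\int_0^1\sqrt{\hat\cI'(s)}\,\dd s,
\end{equation}
which is the formula of Bovier and Kurkova \cite{BoKu} for the continuous random energy model. In the weakly correlated regime, where $\cI$ stays below the diagonal, Fels and Hartung \cite{FH1,FH2} obtained the limit law of the maximum and the extremal process.

This model is special in two ways. Its covariance is essentially a decreasing function of the distance, so that it can be compared with a tree. Moreover, it is not defined by a local Hamiltonian. This raises two questions. What replaces \eqref{eq:AO} for a general lattice field, whose correlations may be anisotropic, oscillating and far from ultrametric? And does the strongly correlated regime, in which $\hat\cI$ is not linear, occur for a local interaction at all? In this paper, we answer both questions at the level of the leading order. We begin with the class of fields.

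\begin{definition}[Spectral measure]
Let $\mu$ be a Borel measure on $\R^d$ with $\int(1\wedge|\theta|^2)\,\mu(\dd\theta)<\infty$. A centred Gaussian field $\psi$, indexed by a subset of $\R^d$, has spectral measure $\mu$ if
\begin{equation}
\tfrac12\E\big[(\psi_v-\psi_w)^2\big]=\gamma(v-w),\qquad \gamma(z)\coloneqq\int\big(1-\cos(z\cdot\theta)\big)\,\mu(\dd\theta).
\end{equation}
We call $\gamma$ the variogram.
\end{definition}

\begin{definition}[Finite-range field]\label{def:fr}
Let $(J_z)_{z\in\Z^d}$ be real, symmetric, and zero for $\|z\|_\infty>R$. Assume that $P(\theta)=\sum_zJ_z\cos(z\cdot\theta)$ is non-negative and that $|\theta|^2/P(\theta)$ is integrable on $[-\pi,\pi]^d$. The field with Hamiltonian $\frac12\sum_{v,w}J_{v-w}\psi_v\psi_w$ is the field on $\Z^d$ with spectral measure $(2\pi)^{-d}P(\theta)^{-1}\dd\theta$ on $[-\pi,\pi]^d$.
\end{definition}

If $1/P$ is integrable, this describes the usual stationary Gibbs measure, see \cite[Chapter~13]{Geo}. Otherwise it is the massless limit, which we pin at the origin. Every non-negative $P$ becomes admissible after adding a mass, which is allowed to depend on the size of the system.

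\begin{assumption}\label{ass}
There is $D\in\mathbb N$ such that, for every $z\in\R^d\setminus\{0\}$, the image of $\mu$ under $\theta\mapsto z\cdot\theta$ has a density $f_z:\R\to[0,\infty]$ for which each of the sets $\{f_z>s\}$, $s>0$, is a union of at most $D$ intervals.
\end{assumption}

All finite-range fields satisfy Assumption~\ref{ass}, with $D$ depending only on $d$ and $R$, see Proposition~\ref{prop:tame}. Mixtures of symmetric log-concave densities satisfy it with $D=1$. This includes a stationary version of \eqref{eq:sidgff}, with covariance $\log N\int_0^1\exp(-|v-w|^2N^{2s-2})\,\dd\cI(s)$.

For a finite set $T\subset\R^d$, we write $\Delta_T^2=\max_{v,w\in T}\gamma(v-w)$. For a box $V=\Z^d\cap\prod_{i}[0,N_i)$, we define the free energy
\begin{equation}
F_V(\beta)=\frac1\beta\,\E\log\Big(\frac1{|V|}\sum_{v\in V}e^{\beta\psi_v}\Big),\qquad F_V(\infty)=\E\max_{v\in V}\psi_v,
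\end{equation}
and the deterministic quantities
\begin{equation}
\Lambda_V(b)=-\log\Big(\frac1{|V-V|}\sum_{z\in V-V}e^{-b^2\gamma(z)/2}\Big),\qquad \cP_V(\beta)=\int_0^\beta\frac{\Lambda_V(b)}{b^2}\,\dd b .
\end{equation}

\begin{thm}\label{thm:box}
For every $\eps>0$ there is $C=C(\eps,d,D)$ such that, for every field satisfying Assumption~\ref{ass}, every box $V$ and every $\beta\in(0,\infty]$,
\begin{equation}
\big|F_V(\beta)-\cP_V(\beta)\big|\le\eps\,\E\max_{v\in V}\psi_v+C\Delta_V .
\end{equation}
\end{thm}

By Gaussian concentration, it follows that $\max_V(\psi_v-\psi_0)/\cP_V(\infty)\to1$ in probability along any sequence of boxes and fields, with $d$ and $D$ fixed, for which $\cP_V(\infty)/\Delta_V\to\infty$. This condition only says that the maximum is much larger than a single increment.

To compare with \eqref{eq:AO}, assume $\Delta_V>0$, set $n=\log|V-V|$, and list the values of $\gamma$ on $V-V$ with multiplicity as $\gamma_{(1)}\le\gamma_{(2)}\le\dots$. The \emph{rearranged profile} of the field is
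\begin{equation}
\cI_V(s)=1-\Delta_V^{-2}\,\gamma_{(\lceil e^{(1-s)n}\rceil)},\qquad s\in[0,1].
\end{equation}
We denote by $\bar\sigma_V^2$ the derivative of its concave hull. Let $\mathfrak f_t(\sigma)=t\sigma^2/2$ if $t\sigma\le\sqrt2$, and $\mathfrak f_t(\sigma)=\sqrt2\sigma-1/t$ otherwise.

\begin{cor}\label{cor:univ}
As $|V|\to\infty$, uniformly in $t\in(0,\infty)$ and in all fields satisfying Assumption~\ref{ass} with given $d$ and $D$,
\begin{equation}
\frac{\E\max_{v\in V}\psi_v}{\Delta_V\sqrt{2n}}=\int_0^1\bar\sigma_V(s)\,\dd s+o(1),\qquad
\frac{F_V(t\sqrt n/\Delta_V)}{\Delta_V\sqrt n}=\int_0^1\mathfrak f_t\big(\bar\sigma_V(s)\big)\,\dd s+o(1).
\end{equation}
\end{cor}

For the covariance \eqref{eq:sidgff}, one has $\Delta_V^2\sim\log N$ and $n\sim2\log N$, and the rearranged profile is asymptotically $\cI$. Thus \eqref{eq:AO} is universal: to leading order, a finite-range field sees only the distribution of the values of its variogram, and not their arrangement in space.

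There is also a version for arbitrary index sets. For a finitely supported probability measure $\rho$ on $\R^d$, set
\begin{equation}\label{eq:Prho}
\Lambda^\rho_x(b)=-\log\sum_{y}\rho_y\,e^{-b^2\gamma(x-y)/2},\qquad \cP^\rho(x)=\int_0^\infty\frac{\Lambda_x^\rho(b)}{b^2}\,\dd b .
\end{equation}
The next result is a majorizing measure theorem with sharp constant.

\begin{thm}\label{thm:mmt}
For every $\eps>0$ there is $C=C(\eps,d,D)$ such that, for every field satisfying Assumption~\ref{ass} and every finite $T\subset\R^d$,
\begin{equation}
\Big|\E\max_{x\in T}\psi_x-\sup_\rho\sum_{x}\rho_x\cP^\rho(x)\Big|\le\eps\,\E\max_{x\in T}\psi_x+C\Delta_T .
\end{equation}
The supremum is over probability measures on $T$, and the sum is over the support of $\rho$.
\end{thm}

We turn to the second question. Let $\nabla_i$ be the discrete derivative in direction $i$, and consider on $\Z^3$ the Hamiltonian
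\begin{equation}\label{eq:H}
\mathcal H(\psi)=\frac12\sum_{v\in\Z^3}\Big[(\nabla_3\psi)_v^2+(\nabla_1\nabla_2\psi)_v^2+(\nabla_1^3\psi)_v^2+(\nabla_2^3\psi)_v^2\Big].
\end{equation}

\begin{thm}\label{thm:frsb}
Let $\psi$ be the field with Hamiltonian \eqref{eq:H}, pinned at the origin, and let $N\to\infty$.
\begin{enumerate}
\item[(i)] On the cube $V=\Z^3\cap[0,N)^3$, in probability,
\begin{equation}
\frac{\max_{v\in V}\psi_v}{(\log N)^{3/2}}\longrightarrow\frac{2\,(6+\sqrt5-\sqrt2)}{9\pi}.
\end{equation}
\item[(ii)] On the box $V=\Z^3\cap\big([0,N^2)^2\times[0,N^5)\big)$, the same ratio tends to $6/\pi$. Fix $t>0$ and, given $\psi$, let $\xi,\xi'$ be independent samples from the measure on $V$ proportional to $\exp(t\psi_v/\sqrt{\log N})$. Then, in law,
\begin{equation}\label{eq:overlap}
\Big(\frac{\log(1+|\xi_i-\xi_i'|)}{\log N}\Big)_{i=1,2,3}\longrightarrow(2\mathsf v,2\mathsf v,5\mathsf v),\qquad
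\frac{\gamma(\xi-\xi')}{\Delta_V^2}\longrightarrow\mathsf v^2,
\end{equation}
where $\mathsf v=\min\{1,(2\pi/(t\mathsf U))^2\}$ and $\mathsf U$ is uniform on $[0,1]$. Moreover, for three independent samples, the two largest of the three values of $\gamma/\Delta_V^2$ differ by $o(1)$ in probability.
\end{enumerate}
\end{thm}

For $t>2\pi$, the limit $\mathsf v$ has a positive density on an interval. This is full replica symmetry breaking, for a particle in the landscape $\psi$. We do not know of an earlier finite-range, translation-invariant Gaussian field with this property.

\begin{rem}
Some hypothesis on $\mu$ is needed. Let $d=1$ and $\mu=\sum_{j\le k}\delta_{\theta_j}$, with $\theta_1,\dots,\theta_k,2\pi$ rationally independent. Then $\E\max_V\psi\le k\sqrt{\pi/2}$ and $\Delta_V^2\le2k$. By equidistribution and the bound $\frac1{2\pi}\int_0^{2\pi}e^{y\cos\phi}\,\dd\phi\le e^{y^2/4}$, we have $\lim_{|V|\to\infty}\Lambda_V(b)\ge k(b^2/2-b^4/16)$. Since $\Lambda_V$ is non-decreasing, Fatou's lemma gives $\liminf\cP_V(\infty)\ge4k/3$, and $4/3>\sqrt{\pi/2}$.
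\end{rem}

All our results concern the leading order. We do not obtain sub-leading corrections or extremal processes, and we treat infinite-volume fields rather than fields with zero boundary conditions.

\subsection{Related work}
The scale-inhomogeneous DGFF goes back to Arguin and Zindy \cite{AZ}, and multiscale logarithmic landscapes were studied in the physics literature by Fyodorov and Bouchaud \cite{FB}. Besides \cite{AO,FH1,FH2}, we mention the work of Fels \cite{Fels} on the sub-leading order and that of Ouimet \cite{Oui} on the free energy and the overlaps. For finite-range interactions, the maximum has been studied in two classes. One consists of log-correlated fields, such as the four-dimensional membrane model \cite{DRZ,Sch}. The other consists of fields with decaying correlations \cite{CCH}, which behave like independent variables as in Berman's theorem \cite{Ber}. Stationary fields with slowly and regularly decaying correlations are treated in \cite{MY,LM}. The first two terms of \eqref{eq:H} form the Gaussian action of the exciton Bose liquid \cite{PBF}.

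Bolthausen and Kistler \cite{BoKi} introduced a non-hierarchical version of the generalized random energy model (GREM) and showed that its free energy is that of a suitable hierarchical one. This is the closest predecessor of our work. We show that their model is hidden, at every scale, in every field satisfying Assumption~\ref{ass}. Lemma~\ref{lem:grem} is a form of their lower bound for general reference measures. Its proof uses the multiscale second moment method \cite{Kis} and Fujishige's construction for submodular functions \cite{Fuj}.

For arbitrary Gaussian fields, the expected maximum is known up to universal constants by the theorems of Dudley, Fernique and Talagrand, see \cite{Tal}. We use Talagrand's greedy partitions and his concentration argument. Information-theoretic forms of these theorems were recently found by Liu \cite{Liu1,Liu2} and Zadik \cite{Zad}, see also \cite{PZ,CR,IES}. In particular, the entropic transport functional $\Psi_\rho$ below is compared with a rate-distortion integral, up to constants, in \cite{Liu2}, and Lemma~\ref{lem:info} belongs to this circle of ideas. These results apply to all Gaussian fields but do not identify the leading constant. Finally, the use of the Yao--Yao partition to produce homogeneous pieces is familiar from combinatorial geometry \cite{APPRS}.

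\subsection{Outline of Proof}
The key step is a structure theorem, Theorem~\ref{thm:structure}. It states that any finite set splits into boundedly many parts, on each of which the field is close to a non-hierarchical GREM. The error is small relative to the diameter of the set, so the theorem can be applied again at every scale. To prove it, we cut frequency space into convex cells, few of which are crossed by any given hyperplane. For two points of the same part, most cells contribute either nothing or their full mass to the variogram.

The structure theorem also shows that every ball can be covered by boundedly many sets whose diameter barely exceeds its radius. Together with the Brascamp--Lieb inequality, this bounds the derivative of the free energy and gives the upper bound. For the lower bound, we solve the non-hierarchical GREM on long windows of scales and glue the windows by concentration. For the Hamiltonian \eqref{eq:H}, the variogram is asymptotically the area of a polygon in logarithmic frequency coordinates. We find the overlap distribution by perturbing the spectral measure in these coordinates.

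\textit{Structure of the paper:} Section~\ref{sec:main} derives Theorems~\ref{thm:box} and~\ref{thm:mmt} and Corollary~\ref{cor:univ} from Theorem~\ref{thm:structure}. Theorem~\ref{thm:frsb} is proved in Section~\ref{sec:frsb}, and Theorem~\ref{thm:structure} in Section~\ref{sec:structure}. The appendix states the tools we quote and verifies Assumption~\ref{ass}.

\section{Proof of Theorem~\ref{thm:box} and Theorem~\ref{thm:mmt}}\label{sec:main}

Throughout this section, Assumption~\ref{ass} holds. Distances and diameters refer to the pseudometric $\sqrt{\gamma(x-y)}$, and $C$ denotes constants that depend only on $\eps$, $d$ and $D$.

\begin{thm}\label{thm:structure}
For every $\eps\in(0,1)$ there is $M=M(\eps,d,D)$ such that the following holds for all $r>0$ and all finite $U\subset\R^d$.
\begin{enumerate}
\item[(a)] If $U$ has diameter at most $r$, there are $m\le M$, a number $a\in[0,Mr^2]$, maps $\ell_1,\dots,\ell_m$ on $U$, and a partition of $U$ into at most $M$ parts such that, for $x,y$ in the same part,
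\begin{equation}
\big|\gamma(x-y)-a\,\#\{j:\ell_j(x)\ne\ell_j(y)\}\big|\le\eps r^2 .
\end{equation}
\item[(b)] If there is $y_0\in\R^d$ with $\gamma(x-y_0)\le r^2$ for all $x\in U$, then $U$ has a partition into at most $M$ parts such that $\gamma(x-y)\le(1+\eps)r^2$ for $x,y$ in the same part.
\end{enumerate}
\end{thm}

The proof is deferred to Section~\ref{sec:structure}. Let $\rho$ be a probability measure with finite support $T$, and write $\Delta=\Delta_T$. For $u\in\R^T$, let $\rho(u)=\sum_x\rho_xu_x$ and
\begin{equation}
G(\beta,u)=\frac1\beta\,\E\log\sum_{x\in T}\rho_xe^{\beta(\psi_x+u_x)}-\rho(u),\qquad\Psi_\rho(\beta)=\inf_uG(\beta,u).
\end{equation}
The function $G(\beta,\cdot)$ is convex, invariant under adding constants, and bounded below by $\max u-\rho(u)+\beta^{-1}\log\min\rho$. Hence the infimum is attained. The minimisers are exactly those $u$ for which the Gibbs measure $\mathcal G_x\propto\rho_xe^{\beta(\psi_x+u_x)}$ satisfies $\E\mathcal G=\rho$. By Jensen's inequality, $\Psi_\rho(0)\coloneqq\lim_{\beta\downarrow0}\Psi_\rho(\beta)=0$. Moreover,
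\begin{equation}
\Psi_\rho(\infty)\coloneqq\lim_{\beta\to\infty}\Psi_\rho(\beta)=\inf_u\Big\{\E\max_{x\in T}(\psi_x+u_x)-\rho(u)\Big\}.
\end{equation}

\subsection{Upper bound}
We write $H(\cdot)$ for entropy, $H(\cdot\,|\,\cdot)$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information.

\begin{lemma}\label{lem:info}
The function $\Psi_\rho$ is locally Lipschitz on $(0,\infty)$. Let $b$ be a point of differentiability. Let $\xi$ have law $\rho$, let $Y$ be any finitely valued random variable on the same space, and let $\xi'$ be a conditionally independent copy of $\xi$ given $Y$. Then
\begin{equation}
b^2\,\Psi_\rho'(b)\le I(\xi;Y)+\frac{b^2}2\,\E\gamma(\xi-\xi').
\end{equation}
\end{lemma}

\begin{proof}
We have $\beta^2\partial_\beta G=\E H(\mathcal G|\rho)\in[0,-\log\min\rho]$, which gives the Lipschitz property. Let $u$ be a minimiser at $\beta=b$. Since $G(\cdot,u)-\Psi_\rho$ has a minimum at $b$, we get $b^2\Psi_\rho'(b)=\E H(\mathcal G|\rho)$.

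Write $\psi_x=g\cdot h_x$, where $g$ is a standard Gaussian vector with density $\varphi$. Sample $\xi$ from $\mathcal G$, and then $Y$ from its conditional law given $\xi$. As $\E\mathcal G=\rho$, the law of $\xi$ is $\rho$ and $\E H(\mathcal G|\rho)=I(g;\xi)$. Given $\xi=x$, the density of $g$ is $p_{h_x}$, where
\[
p_h(g)=e^{b\,g\cdot h-\mathcal L(h)}\,\frac{\varphi(g)}{Z(g)},\qquad Z(g)=\sum_y\rho_ye^{b(g\cdot h_y+u_y)},
\]
and $\mathcal L(h)$ is the normalisation. Since $\log Z$ is convex, Theorem~\ref{thm:gauss}(iii) shows that the covariance of $p_h$ is at most the identity. Thus $\nabla^2\mathcal L\le b^2\,\mathrm{Id}$, and
\[
H(p_h|p_{h'})=\mathcal L(h')-\mathcal L(h)-\nabla\mathcal L(h)\cdot(h'-h)\le\tfrac{b^2}2|h-h'|^2 .
\]
Let $\bar h=\E[h_\xi|Y]$. By the chain rule and the data processing inequality,
\[
I(g;\xi)=I(g;Y)+I(g;\xi|Y)\le I(\xi;Y)+\E H(p_{h_\xi}|p_{\bar h})\le I(\xi;Y)+\tfrac{b^2}2\E|h_\xi-\bar h|^2 .
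\]
Finally, $\E|h_\xi-\bar h|^2=\frac12\E|h_\xi-h_{\xi'}|^2=\E\gamma(\xi-\xi')$.
\end{proof}

We will repeatedly use the identity
\begin{equation}\label{eq:int}
\int_0^\infty\min\Big\{A,\frac{b^2B}2\Big\}\frac{\dd b}{b^2}=\sqrt{2AB},\qquad A,B\ge0 .
\end{equation}

\begin{prop}\label{prop:upper}
For $\eps\in(0,1)$, every finitely supported probability measure $\nu$ on $\R^d$, and $0\le\beta_1\le\beta_2\le\infty$,
\begin{equation}
\Psi_\rho(\beta_2)-\Psi_\rho(\beta_1)\le(1+\eps)\int_{\beta_1}^{\beta_2}\sum_{x\in T}\rho_x\Lambda_x^\nu(b)\,\frac{\dd b}{b^2}+C\Delta .
\end{equation}
\end{prop}

\begin{proof}
Fix a point of differentiability $b$. Given $\xi=x$, draw a point $\zeta$, equal to $y$ with probability $\nu_y\exp(\Lambda_x^\nu(b)-b^2\gamma(x-y)/2)$. Put $\Gamma=b^2\gamma(\xi-\zeta)/2$. Comparing the conditional law of $\zeta$ with $\nu$ gives
\begin{equation}\label{eq:channel}
0\le I(\xi;\zeta)\le\E\Lambda_\xi^\nu(b)-\E\Gamma .
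\end{equation}
Let $K=\lfloor\Gamma\rfloor+1$. Comparison with a geometric law gives $H(K)\le\eps\,\E K+C$. For each $y$ and $k$, partition $\{x\in T:b^2\gamma(x-y)/2\le k\}$ as in Theorem~\ref{thm:structure}(b). Let $K'\le M$ be the index of the part containing $\xi$ in the partition belonging to $(\zeta,K)$, and set $Y=(\zeta,K,K')$. Then $I(\xi;Y)\le I(\xi;\zeta)+H(K)+\log M$ and $b^2\gamma(\xi-\xi')/2\le(1+\eps)K$. By Lemma~\ref{lem:info} and \eqref{eq:channel},
\[
b^2\Psi'_\rho(b)\le\E\Lambda_\xi^\nu(b)+2\eps\,\E\Gamma+C\le(1+2\eps)\,\E\Lambda_\xi^\nu(b)+C .
\]
Lemma~\ref{lem:info} with constant $Y$ gives $b^2\Psi_\rho'(b)\le b^2\Delta^2/2$. We may therefore replace $C$ by $\min\{C,b^2\Delta^2/2\}$. Integrating with the help of \eqref{eq:int} and renaming $\eps$ proves the claim.
\end{proof}

\subsection{The non-hierarchical GREM}
Let $\ell_1,\dots,\ell_m$ be maps on a finite set $S$, let $a\ge0$, and let $(g_{j,l})$ be independent standard Gaussians. The field $\tilde\psi_x=\sqrt a\sum_{j}g_{j,\ell_j(x)}$ satisfies
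\[
\tilde\gamma(x,y)\coloneqq\tfrac12\E(\tilde\psi_x-\tilde\psi_y)^2=a\,\#\{j:\ell_j(x)\ne\ell_j(y)\}.
\]
For a probability measure $\varpi$ with support $S$, we define $\tilde\Lambda_x$ and $\tilde\cP(x)$ as in \eqref{eq:Prho}, with $\varpi$ and $\tilde\gamma$ in place of $\rho$ and $\gamma$.

\begin{lemma}\label{lem:grem}
For every $u\in\R^S$,
\begin{equation}
\E\max_{x\in S}(\tilde\psi_x+u_x)\ge\sum_{x\in S}\varpi_x\big(u_x+\tilde\cP(x)\big)-7m^{3/2}\sqrt a .
\end{equation}
\end{lemma}

\begin{proof}
By scaling, we may assume $a=1$ and $m\ge1$. For $\cA\subset\{1,\dots,m\}$, let
\[
s_\cA(x)=-\log\varpi\{y:\ell_j(y)=\ell_j(x)\text{ for all }j\in\cA\},
\]
and let $\kappa(x)\ge0$ be the maximum of $s_{\cA\cup\cB}(x)+s_{\cA\cap\cB}(x)-s_\cA(x)-s_\cB(x)$ over all pairs $\cA,\cB$. Summing over the values of $(\ell_j)_{j\in\cA\cup\cB}$ shows that the exponential of each of these $4^m$ terms has $\varpi$-mean at most one. Hence $\varpi(\kappa)\le m\log4$.

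Fix $x$. We construct numbers $t_j=t_j(x)\ge0$ satisfying
\begin{equation}\label{eq:feasible}
\sum_{j\in\cA}t_j^2/2\le s_\cA(x)\qquad\text{for all }\cA .
\end{equation}
Start from zero and increase all coordinates at the same speed. Whenever a set $\cA$ is tight, meaning that equality holds in \eqref{eq:feasible}, stop all of its coordinates. In the end, each $j$ belongs to a tight set whose coordinates are at most $t_j$. So $\cA(b)=\{j:t_j\le b\}$ is a union of at most $m$ tight sets. The slack $e_\cA\ge0$ in \eqref{eq:feasible} satisfies $e_{\cA\cup\cB}\le e_\cA+e_\cB+\kappa(x)$, and thus $e_{\cA(b)}\le m\kappa(x)$. Keeping only those $y$ whose labels agree with those of $x$ on $\cA(b)$, we get
\[
\tilde\Lambda_x(b)\le s_{\cA(b)}(x)+\frac{b^2}2\big(m-|\cA(b)|\big)\le\frac12\sum_j(t_j\wedge b)^2+m\kappa(x).
\]
Also $\tilde\Lambda_x(b)\le mb^2/2$. By \eqref{eq:int}, $\tilde\cP(x)\le t(x)+m\sqrt{2\kappa(x)}$, where $t(x)=\sum_jt_j(x)$. Therefore,
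\begin{equation}\label{eq:Pt}
\varpi(\tilde\cP)\le\varpi(t)+2m^{3/2}.
\end{equation}

Let $E_x$ be the event that $g_{j,\ell_j(x)}\ge t_j(x)-1$ for all $j$. A standard Gaussian exceeds $\tau-1$ with probability at least $\frac13e^{-\tau^2/2}$, for all $\tau\ge0$. If the labels of $x$ and $y$ agree exactly on $\cA$, it follows that
\[
\frac{\Prob(E_x\cap E_y)}{\Prob(E_x)\Prob(E_y)}\le\prod_{j\in\cA}3e^{t_j(x)^2/2}\le3^me^{s_\cA(x)}.
\]
For non-empty $S'\subset S$, the variable $\sum_{x\in S'}\varpi_x\mathbf 1_{E_x}/\Prob(E_x)$ thus has mean $\varpi(S')$ and second moment at most $6^m\varpi(S')$. So $\bigcup_{x\in S'}E_x$ has probability at least $6^{-m}\varpi(S')$.

Let $\mathsf M=\E\max(\tilde\psi+u)$, let $h\ge0$, and take $S'=\{x:u_x+t(x)\ge\mathsf M+m+h\}$. On $\bigcup_{x\in S'}E_x$, we have $\max(\tilde\psi+u)\ge\mathsf M+h$. Gaussian concentration gives $\varpi(S')\le6^me^{-h^2/(2m)}$. Integrating over $h$ yields $\varpi(u+t)\le\mathsf M+5m$. Together with \eqref{eq:Pt}, this proves the lemma.
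\end{proof}

\subsection{Lower bound}

\begin{prop}\label{prop:lower}
For $\eps\in(0,1)$, we have $\Psi_\rho(\infty)\ge(1-\eps)\rho(\cP^\rho)-C\Delta$.
\end{prop}

\begin{proof}
We may assume $\Delta>0$. Fix $u\in\R^T$. For $W\subset T$, put $\mathsf M(W)=\E\max_{x\in W}(\psi_x+u_x)$. We have to bound $\mathsf M(T)-\rho(u)$ from below.

\emph{Step 1: Partitions.} Let $B(x,r)$ denote closed balls in $T$. For $k\ge1$ and $r=2^{-k}\Delta$, we partition $T$ greedily. Among the remaining points, choose one that maximises $\rho(B(\cdot,r/4))$, and remove all remaining points within distance $r/2$ of it. Let $\iota_k(x)$ be the step at which $x$ is removed. The balls of radius $r/4$ around the chosen points are disjoint and have non-increasing masses. Hence
\[
\log\iota_k(x)\le S_k(x)\coloneqq-\log\rho\big(B(x,2^{-k-2}\Delta)\big).
\]
We have $\exp(-\Lambda^\rho_x(b))\le e^{-S_k(x)}+\exp(-b^24^{-k}\Delta^2/32)$. If $S_k(x)\ge2$, then $\Lambda_x^\rho\ge S_k(x)/2$ on $[\beta_k,2\beta_k)$, where $\beta_k=2^k\sqrt{32S_k(x)}/\Delta$. These intervals are disjoint, so that $\sum_k2^{-k}\Delta\sqrt{S_k(x)}$ is bounded by a universal multiple of $\cP^\rho(x)+\Delta$. Put $L_k(x)=\sum_{1\le l\le k}\log(2\iota_l(x)^2)$, which is zero for $k\le0$. Subadditivity of the square root gives a universal constant $C_0$ with
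\[
\sum_{k\in\Z}2^{-k}\Delta\sqrt{L_k(x)}\le C_0\big(\cP^\rho(x)+\Delta\big).
\]
Let $n_0=\lceil14C_0/\eps^2\rceil$. By the pigeonhole principle, there is an integer $k_0\in(-n_0,0]$ such that $k_i=k_0+in_0$ and $r_i=2^{-k_i}\Delta$ satisfy
\begin{equation}\label{eq:offset}
\sum_{i\ge0}r_i\,\rho\big(\sqrt{L_{k_i}}\big)\le\frac{C_0}{n_0}\big(\rho(\cP^\rho)+\Delta\big).
\end{equation}

We define nested partitions $\cW_i$, starting from $\cW_{-1}=\{T\}$. First split the cells of $\cW_{i-1}$ according to the values of $(\iota_l)_{l\le k_i}$. This gives sets of diameter at most $r_i$. Then split each of them by Theorem~\ref{thm:structure}(a), with $r=r_i$ and precision $4^{-n_0}$. Every $W\in\cW_i$ thus carries a non-hierarchical GREM $\tilde\psi$ with $m\le M$, $a\le Mr_i^2$ and
\begin{equation}\label{eq:approx}
|\gamma(x-y)-\tilde\gamma(x,y)|\le r_{i+1}^2,\qquad x,y\in W .
\end{equation}
Let $\cW_i(x)$ be the cell of $x$ and $s_i(x)=-\log\rho(\cW_i(x))$. The weights $w_i(x)=M^{-(i+1)}e^{-L_{k_i}(x)}$ are constant on the cells of $\cW_i$, and their sum over the cells is at most one. Hence $\rho\big((s_i+\log w_i)_+\big)\le\rho(w_ie^{s_i})\le1$, and
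\[
\rho\big(\sqrt{1+s_i}\big)\le\rho\big(\sqrt{L_{k_i}}\big)+\sqrt{(i+1)\log M}+2 .
\]
By \eqref{eq:offset},
\begin{equation}\label{eq:err}
\mathcal E\coloneqq\sum_{i\ge0}r_i\,\rho\big(\sqrt{1+s_i}\big)\le\frac{\eps^2}{14}\,\rho(\cP^\rho)+C\Delta .
\end{equation}

\emph{Step 2: Gluing.} Fix $W\in\cW_i$ and write $r=r_{i+1}$. Let $Y$ range over the cells of $\cW_{i+1}$ inside $W$. Choose points $c(Y)\in Y$, and give $c(Y)$ the mass $\varpi_Y=\rho(Y)/\rho(W)$. For $x\in Y$, let $\tilde\Lambda_{i,x}$ and $\tilde\cP_i(x)$ be the quantities of Lemma~\ref{lem:grem} at $c(Y)$, for the field $\tilde\psi$ on these points and the measure $\varpi$. Let $(\eta_Y)$ be standard Gaussians, independent of each other and of $\psi$, and put
\[
\tilde u_Y=\mathsf M(Y)-r\sqrt{6\log(1/\varpi_Y)},\qquad X_Y=r\eta_Y+\mathsf M(Y)-\max_{x\in Y}(\psi_x-\psi_{c(Y)}+u_x).
\]
By \eqref{eq:approx} and Theorem~\ref{thm:gauss}(i),
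\begin{align*}
\E\max_Y\big(\tilde\psi_{c(Y)}+\tilde u_Y\big)&\le\E\max_Y\big(\psi_{c(Y)}+r\eta_Y+\tilde u_Y\big)\\
&\le\mathsf M(W)+\E\max_Y\Big(X_Y-r\sqrt{6\log(1/\varpi_Y)}\Big).
\end{align*}
Each $X_Y$ is centred and, by concentration, $\Prob(X_Y>h)\le e^{-h^2/(6r^2)}$ for $h\ge0$. By a union bound, the last maximum exceeds $h$ with probability at most $\sum_Y\varpi_Ye^{-h^2/(6r^2)}$. Its expectation is therefore at most $3r$. We apply Lemma~\ref{lem:grem} to the left-hand side, multiply by $\rho(W)$ and sum over $W$. This gives
\[
\sum_{W\in\cW_i}\rho(W)\mathsf M(W)\ge\sum_{Y\in\cW_{i+1}}\rho(Y)\mathsf M(Y)+\rho(\tilde\cP_i)-r_{i+1}\,\rho\big(\sqrt{6s_{i+1}}\big)-Cr_i .
\]
For every $i$, the left-hand side lies between $\rho(u)$ and $\mathsf M(T)$. Summing over $i$, we obtain
\begin{equation}\label{eq:glued}
\mathsf M(T)-\rho(u)\ge\sum_{i\ge0}\rho(\tilde\cP_i)-3\mathcal E-C\Delta .
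\end{equation}

\emph{Step 3: Summing the windows.} Fix $x\in T$. Let $y\in\cW_i(x)$, and let $c,c'$ be the points chosen in $\cW_{i+1}(x)$ and $\cW_{i+1}(y)$. By \eqref{eq:approx}, $\sqrt{\gamma(x-y)}\le\sqrt{\tilde\gamma(c,c')}+3r_{i+1}$, so that $\gamma(x-y)\le(1+\eps)\tilde\gamma(c,c')+18r_{i+1}^2/\eps$. Keeping only such $y$ in \eqref{eq:Prho}, we find
\[
\Lambda_x^\rho(b)\le s_i(x)+\tilde\Lambda_{i,x}\big(\sqrt{1+\eps}\,b\big)+9b^2r_{i+1}^2/\eps .
\]
The numbers $b_i=\sqrt{1+s_i(x)}/r_i$ increase to infinity. We use the last bound on $[b_i,b_{i+1}]$, and the bound $\Lambda_x^\rho(b)\le b^2r_0^2/2$ on $[0,b_0]$. This yields
\[
\cP^\rho(x)\le\sqrt{1+\eps}\,\sum_{i\ge0}\tilde\cP_i(x)+\frac{11}\eps\sum_{i\ge0}r_i\sqrt{1+s_i(x)} .
\]
Hence $\sum_i\rho(\tilde\cP_i)\ge(1-\eps)\rho(\cP^\rho)-11\mathcal E/\eps$. By \eqref{eq:err} and \eqref{eq:glued}, $\mathsf M(T)-\rho(u)\ge(1-2\eps)\rho(\cP^\rho)-C\Delta$. Renaming $\eps$ completes the proof.
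\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:mmt}]
For every $\rho$ on $T$, we have $\E\max_T\psi\ge\Psi_\rho(\infty)$, and Proposition~\ref{prop:lower} gives the lower bound. If $\rho$ is the law of a maximiser of $\psi$ on $T$, evaluating $\psi+u$ at this maximiser shows that $\Psi_\rho(\infty)\ge\E\max_T\psi$. Proposition~\ref{prop:upper} with $\nu=\rho$, $\beta_1=0$ and $\beta_2=\infty$ gives the upper bound. It remains to rename $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Write $\Delta=\Delta_V$. Let $\rho^0$ and $\nu$ be the uniform measures on $V$ and on $V+(V-V)$. We have $|V-V|\le2^d|V|$ and $|V+(V-V)|\le2^d|V-V|$. Hence, for $x\in V$,
\[
\Lambda_x^\nu(b)\le\Lambda_V(b)+\min\{d\log2,\,2b^2\Delta^2\},\qquad
\Lambda_x^{\rho^0}(b)\ge\Lambda_V(b)-\min\{d\log2,\,2b^2\Delta^2\}.
\]
By \eqref{eq:int} and Propositions~\ref{prop:upper} and~\ref{prop:lower}, for every $\rho$ on $V$,
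\begin{align}
\Psi_\rho(\beta_2)-\Psi_\rho(\beta_1)&\le(1+\eps)\big(\cP_V(\beta_2)-\cP_V(\beta_1)\big)+C\Delta,\label{eq:boxup}\\
\Psi_{\rho^0}(\infty)&\ge(1-\eps)\cP_V(\infty)-C\Delta.\label{eq:boxlow}
\end{align}
Let $\beta<\infty$, and let $\rho$ be the mean of the measure on $V$ proportional to $e^{\beta\psi_v}$. Then $u_x=-\beta^{-1}\log(|V|\rho_x)$ minimises $G(\beta,\cdot)$, so that $\Psi_\rho(\beta)=F_V(\beta)+\beta^{-1}H(\rho|\rho^0)\ge F_V(\beta)$. By \eqref{eq:boxup}, $F_V(\beta)\le(1+\eps)\cP_V(\beta)+C\Delta$. Conversely, by \eqref{eq:boxup} on $[\beta,\infty]$ and \eqref{eq:boxlow},
\[
F_V(\beta)\ge\Psi_{\rho^0}(\beta)\ge\cP_V(\beta)-2\eps\,\cP_V(\infty)-C\Delta .
\]
Both bounds persist as $\beta\to\infty$. Finally, \eqref{eq:boxlow} with $\eps=1/2$ gives $\cP_V(\infty)\le2\,\E\max_V\psi+C\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:univ}]
For $\lambda\ge0$, the sum $\sum_ke^{-\lambda\gamma_{(k)}}$ lies between $\max_kke^{-\lambda\gamma_{(k)}}$ and $1+n$ times this maximum. Hence $\Lambda_V(b\sqrt n/\Delta_V)$ differs by at most $\log(1+n)$ from
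\[
n\min_{s\in[0,1]}\Big\{s+\frac{b^2}2\big(1-\cI_V(s)\big)\Big\}=n\int_0^1\min\Big\{1,\frac{b^2\bar\sigma_V^2(s)}2\Big\}\,\dd s .
\]
Here we used that the minimum does not change when $\cI_V$ is replaced by its concave hull. Both quantities lie in $[0,nb^2/2]$. By \eqref{eq:int}, uniformly in $t$,
\[
\Big|\cP_V(t\sqrt n/\Delta_V)-\Delta_V\sqrt n\int_0^1\mathfrak f_t(\bar\sigma_V(s))\,\dd s\Big|\le\Delta_V\sqrt{2\log(1+n)} .
\]
As $\E\max_V\psi\le2\Delta_V\sqrt n$, Theorem~\ref{thm:box} gives the formula for the free energy. Letting $t\to\infty$ gives the one for the maximum.
\end{proof}

\section{Proof of Theorem~\ref{thm:frsb}}\label{sec:frsb}

In this section, $n=\log N$. The Hamiltonian \eqref{eq:H} corresponds to
\[
P(\theta)=s_3^2+s_1^2s_2^2+s_1^6+s_2^6,\qquad s_i=2\sin(\theta_i/2).
\]

\subsection{The variogram}
Let $\cK=\{(p,q):0\le p/2\le q\le2p\}$. For $\ba\in[0,\infty)^3$, set
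\[
\mathcal R(\ba)=\{(p,q)\in\cK:\ p<a_1\text{ or }q<a_2\text{ or }p+q<a_3\}.
\]
For $z\in\Z^3$, let $\ba(z)$ have coordinates $\log(1+|z_i|)/n$. Let $Q$ be either $[0,\infty)^2$ or a rectangle in it with sides parallel to the axes. We write $\mu^Q$ for the restriction of $\mu$ to those $\theta$ for which $(\log(\pi/|\theta_1|),\log(\pi/|\theta_2|))\in nQ$, and $\gamma^Q$ for the corresponding variogram. The area of a planar set is denoted by $|\cdot|$.

\begin{lemma}\label{lem:vario}
The integrability condition of Definition~\ref{def:fr} holds. For fixed $Q$, uniformly in $\|z\|_\infty\le N^5$,
\begin{equation}
\gamma^Q(z)=\frac{n^2}{2\pi^2}\,|\mathcal R(\ba(z))\cap Q|+o(n^2).
\end{equation}
\end{lemma}

\begin{proof}
Define $\omega\ge0$ by $4\sinh^2(\omega/2)=s_1^2s_2^2+s_1^6+s_2^6$. We integrate over $\theta_3$, use the symmetry in $\theta_1$ and $\theta_2$, and substitute $\theta_1=\pi e^{-p}$, $\theta_2=\pi e^{-q}$. This gives
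\[
\gamma^Q(z)=\frac1{\pi^2}\int_{nQ}w\,\big[1-\cos(z_1\theta_1)\cos(z_2\theta_2)e^{-\omega|z_3|}\big]\,\dd p\,\dd q,\qquad w=\frac{\theta_1\theta_2}{2\sinh\omega}.
\]
Since $\omega\asymp\theta_1\theta_2+\theta_1^3+\theta_2^3$, we have $w\le C\min\{1,e^{2p-q},e^{2q-p}\}$. Moreover, $w\to1/2$ as the distance from $(p,q)\in\cK$ to $\partial\cK$ tends to infinity.

The integrand is at most $w(z_1^2\theta_1^2+z_2^2\theta_2^2)+|z_3|\theta_1\theta_2$. This shows that $\gamma$ is finite at the unit vectors, which is the required integrability. It also shows that the region $\min(p,q)\ge6n$ contributes $o(1)$. The part of the region $\min(p,q)\le6n$ outside $\cK$ contributes $O(n)$.

We tile the remaining region by $O(n^2)$ unit squares. We discard those within distance $\sqrt n$ of $\partial\cK$, of $\partial(nQ)$, or of one of the lines $p=na_1$, $q=na_2$, $p+q=na_3$ and $\min(p,q)=6n$, where $\ba=\ba(z)$. This costs $O(n^{3/2})$. On the other squares, $w=1/2+o(1)$ and $\omega\asymp e^{-p-q}$. Outside $n\mathcal R(\ba)$, the bracket is $o(1)$. If $p+q<na_3$, it is $1+o(1)$. If $p<na_1$, we use that $e^{-\omega|z_3|}/\sinh\omega$ is monotone in $\theta_1$. By the second mean value theorem, the oscillating term then contributes $O(e^p/|z_1|)=o(1)$ on the square. The case $q<na_2$ is symmetric. Hence the integral over a square is $1/2+o(1)$ inside $n\mathcal R(\ba)$ and $o(1)$ outside.
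\end{proof}

\subsection{The free energy}
Let $V$ have side lengths $N^{h_i}$, with $\bh=(1,1,1)$ or $\bh=(2,2,5)$, and write $|\ba|_1=a_1+a_2+a_3$. For $|\tau|<1$, consider the field with spectral measure $\mu+\tau\mu^Q$, and denote its quantities by a superscript $\tau$. By Proposition~\ref{prop:tame}, Assumption~\ref{ass} holds uniformly in $\tau$, $Q$ and $N$. Lemma~\ref{lem:vario} and Laplace's method show that $n^{-1}\Lambda^\tau_V(b/\sqrt n)$ converges to
\begin{equation}\label{eq:lambda}
\lambda_\tau(b)=\min_{0\le\ba\le\bh}\Big\{|\bh|_1-|\ba|_1+\frac{|\mathcal R(\ba)|+\tau|\mathcal R(\ba)\cap Q|}{v}\Big\},\qquad v=v(b)=\Big(\frac{2\pi}b\Big)^2 .
\end{equation}
We have $\Delta^\tau_V=O(n)$ and $\Lambda^\tau_V(b/\sqrt n)\le Cn\min\{1,b^2\}$. Theorem~\ref{thm:box} and dominated convergence give
\begin{equation}\label{eq:Flim}
n^{-3/2}F^\tau_V(t/\sqrt n)\longrightarrow\int_0^t\frac{\lambda_\tau(b)}{b^2}\,\dd b,\qquad t\in(0,\infty].
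\end{equation}

We solve \eqref{eq:lambda} for $\tau=0$. Note that $\mathcal R(\ba\vee\ba')=\mathcal R(\ba)\cup\mathcal R(\ba')$ and $\mathcal R(\ba\wedge\ba')\subset\mathcal R(\ba)\cap\mathcal R(\ba')$. If $\ba$ is a minimiser, then so is $\ba'=(a_2,a_1,a_3)$, and hence so are $\ba\vee\ba'$ and $\ba\wedge\ba'$. It therefore suffices to consider points $(s,s,c)$, and a minimiser that is unique among such points is unique. The area $A(s,c)=|\mathcal R(s,s,c)|$ is
\[
A(s,c)=\begin{cases}s^2,&c\le2s,\\ s^2+(c-2s)^2/2,&2s\le c\le3s,\\ c^2/6,&c\ge3s.\end{cases}
\]
This function is continuously differentiable and convex. Moreover, $A(s,c)\ge(2s+c)^2/18$, with equality only if $c=5s/2$. In the middle case, this is the Cauchy--Schwarz inequality.

For $\bh=(2,2,5)$, the unique minimiser is therefore $(v\wedge1)\bh$. For $\bh=(1,1,1)$, the first-order conditions show that a minimiser is
\[
(s,c)=\begin{cases}(2v,5v),&v\le1/5,\\ ((1+v)/3,\,1),&1/5\le v\le1/2,\\ (v\wedge1,\,1),&v\ge1/2.\end{cases}
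\]
In both cases, let $\Sigma(v)=2s+c$ along the curve of minimisers. Then $\dd A=v\,\dd\Sigma$ along this curve, so that $\lambda_0(b)=\int\min\{1,y/v(b)\}\,\dd\Sigma(y)$. By \eqref{eq:int},
\[
\int_0^\infty\frac{\lambda_0(b)}{b^2}\,\dd b=\frac1\pi\int_0^1\sqrt y\,\dd\Sigma(y).
\]
For $\bh=(2,2,5)$, we have $\Sigma'=9$, and the right-hand side is $6/\pi$. For the cube, $\Sigma'$ equals $9$, $2/3$ and $2$ on $(0,\frac15)$, $(\frac15,\frac12)$ and $(\frac12,1)$, and the right-hand side is $2(6+\sqrt5-\sqrt2)/(9\pi)$. The fluctuations of the maximum are $O(n)$ by concentration, so both claims on the maximum follow from \eqref{eq:Flim}.

\subsection{The overlaps}
Let $\bh=(2,2,5)$ and $t<\infty$. Since the minimiser at $\tau=0$ is unique, $\lambda_\tau(b)$ is differentiable at $\tau=0$, with derivative $|\mathcal R((v\wedge1)\bh)\cap Q|/v$. By dominated convergence, the right-hand side of \eqref{eq:Flim} has derivative $\frac t{4\pi^2}\E|\mathcal R(\mathsf v\bh)\cap Q|$ at $\tau=0$.

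The perturbed field is a field with spectral measure $\mu-\mu^Q$ plus $\sqrt{1+\tau}$ times an independent field with spectral measure $\mu^Q$. Hence $F_V^\tau$ is convex in $\sqrt{1+\tau}$, and the derivatives at $\tau=0$ converge in \eqref{eq:Flim}. By Gaussian integration by parts and Lemma~\ref{lem:vario}, the derivative of the left-hand side is
\[
\frac t{2n^2}\,\E\gamma^Q(\xi-\xi')=\frac t{4\pi^2}\,\E|\mathcal R(\ba(\xi-\xi'))\cap Q|+o(1).
\]
Let $\ba$ be a subsequential limit in law of the bounded vectors $\ba(\xi-\xi')$. As $Q$ is arbitrary,
\begin{equation}\label{eq:marg}
\Prob\big((p,q)\in\mathcal R(\ba)\big)=\Prob\big((p,q)\in\mathcal R(\mathsf v\bh)\big)\qquad\text{for almost every }(p,q)\in\cK .
\end{equation}
For $(p,q)\in\cK\setminus\{0\}$, put $\phi_\ba(p,q)=\max\{a_1/p,\,a_2/q,\,a_3/(p+q)\}$. Then $(yp,yq)\in\mathcal R(\ba)$ if and only if $y<\phi_\ba(p,q)$. By \eqref{eq:marg}, $\phi_\ba(p,q)$ has the law of $\mathsf v\phi_\bh(p,q)$ for almost every direction, and by continuity for all directions in $\cK$.

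For $p\in[2,3]$, we have $\phi_\bh(p,5-p)=1$. So the random convex function $p\mapsto\phi_\ba(p,5-p)$ has constant mean on $[2,3]$, and it is almost surely affine there. The functions $1/p$ and $1/(5-p)$ are strictly convex, so it must be identically $a_3/5$. Thus $a_3/5$ has the law of $\mathsf v$, and $a_1,a_2\le2a_3/5$.

Next, $\phi_\bh(2,4)=1$, so that $\phi_\ba(2,4)=\max\{a_1/2,a_2/4,a_3/6\}$ has the same mean as $a_3/5$. It is also at most $a_3/5$, and hence equal to it almost surely. This forces $a_1=2a_3/5$. By symmetry, $a_2=2a_3/5$. This proves the first limit in \eqref{eq:overlap}. The second follows from Lemma~\ref{lem:vario} and $|\mathcal R(\mathsf v\bh)|=\mathsf v^2|\mathcal R(\bh)|$.

Finally, we have shown that $\gamma(\xi-\xi')/\Delta_V^2-(a_3(\xi-\xi')/5)^2\to0$ in probability. Since $a_3(z+z')\le\max\{a_3(z),a_3(z')\}+(\log2)/n$, the claim on three samples follows. \qed

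\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

Assumption~\ref{ass} is preserved when $\mu$ is multiplied by a constant, so we may take $r=1$. In case (b), we add $y_0$ to $U$. In both cases, $\gamma\le4$ on $U-U$. We may assume that $U$ has at least two points. Fix $\delta\in(0,1)$. In this section, $C$ depends only on $d$ and $D$, while ``boundedly many'' refers to a bound that depends only on $d$, $D$ and $\delta$.

\subsection{One-dimensional marginals}
Let $z\in U-U$ be non-zero, and write $J_z(s)=\{f_z>s\}$. The integral of the cosine over any bounded interval has modulus at most $2$. Hence $\int_{J_z(s')}(1-\cos t)\,\dd t\ge|J_z(s')|-2D$, also if the length $|J_z(s')|$ is infinite. Integrating over $s'\in(0,s)$ gives $\int\min\{f_z,s\}\le\gamma(z)+2Ds$. Consequently,
\begin{equation}\label{eq:J}
|J_z(s)|\le\frac4s+2D,\qquad\mu\{z\cdot\theta\notin J_z(s)\}\le4+2Ds .
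\end{equation}
Off $J_z(s)$, we have $f_z=\int_0^s(\mathbf 1_{J_z(s')}-\mathbf 1_{J_z(s)})\,\dd s'$. Therefore,
\begin{equation}\label{eq:osc}
\Big|\int_{z\cdot\theta\notin J_z(s)}\cos(z\cdot\theta)\,\mu(\dd\theta)\Big|\le4Ds .
\end{equation}

\subsection{Reduction to bounded mass}
Choose a basis $z_1,\dots,z_k\in U-U$ of the span of $U-U$ whose parallelepiped has maximal volume. By Cramer's rule, every $z\in U-U$ is a combination of the $z_i$ with coefficients in $[-1,1]$. Let
\[
\Omega_0=\{\theta:z_i\cdot\theta\in J_{z_i}(1)\text{ for all }i\}.
\]
By \eqref{eq:J}, $\mu(\Omega_0^c)\le C$. Cut each $J_{z_i}(1)$ into at most $C$ intervals of length at most $1/d$. This splits $\Omega_0$ into at most $C$ sets $O$. On each of them, for every $z\in U-U$, the function $z\cdot\theta$ takes values in an interval of length one.

Fix $x_0\in U$ and one such set $O$. For $x\in U$, choose an integer $k(x)$ such that $\chi_x(\theta)=(x-x_0)\cdot\theta-2\pi k(x)$ has modulus at most $\pi+1$ on $O$. Since $t^2\le12(1-\cos t)$ for $|t|\le\pi+1$, we have $\int_O\chi_x^2\,\dd\mu\le48$. The functions $\chi_x$ are affine, so they lie in a subspace of $L^2(O,\mu)$ of dimension at most $d+1$. Hence $U$ has a partition into boundedly many parts such that $\int_O(\chi_x-\chi_y)^2\,\dd\mu\le\delta$ for every $O$ and all $x,y$ in the same part. As $(x-y)\cdot\theta\equiv\chi_x-\chi_y$ modulo $2\pi$, such pairs satisfy
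\begin{equation}\label{eq:low}
\int_{\Omega_0}\big(1-\cos((x-y)\cdot\theta)\big)\,\mu(\dd\theta)\le C\delta .
\end{equation}

Let $\mu'$ be the restriction of $\mu$ to $\Omega_0^c$. If $\mu'=0$, both claims follow from \eqref{eq:low}, with $m=0$. So we assume $\mu'\ne0$.

\subsection{Cells in frequency space}
The measure $\mu'$ is finite and, by Assumption~\ref{ass}, vanishes on hyperplanes. Theorem~\ref{thm:yy} provides $m=m(\delta,d)$ disjoint open convex sets $\Omega_1,\dots,\Omega_m$, each of $\mu'$-mass $a\coloneqq\mu'(\R^d)/m$, such that every hyperplane meets at most $\delta m$ of them. Note that $am\le C$. Let $N_j(z)\in[0,\infty]$ be the length of the interval $z\cdot\Omega_j$. It is a norm on the subspace on which it is finite. Put
\[
s=\frac\delta m,\qquad L=\frac4s+2D,\qquad\cB(z)=\{j:N_j(z)>L\}.
\]

Let $z\in U-U$ be non-zero, and write $J=J_z(s)$. If $j\in\cB(z)$, then $z\cdot\Omega_j$ is not contained in $J$, by \eqref{eq:J}. If it meets $J$, it therefore contains one of the at most $2D$ boundary points of $J$. This happens for at most $2D\delta m$ indices $j$, and so
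\begin{equation}\label{eq:cross}
\sum_{j\in\cB(z)}\mu'\big(\Omega_j\cap\{z\cdot\theta\in J\}\big)\le C\delta .
\end{equation}
In particular, $\mu\{z\cdot\theta\notin J\}\ge a|\cB(z)|-C\delta$. Restricting the integral defining $\gamma(z)$ to this set and using \eqref{eq:osc}, we obtain
\begin{equation}\label{eq:lowerB}
\gamma(z)\ge a|\cB(z)|-C\delta,\qquad z\in U-U .
\end{equation}
For $z=0$, this is trivial.

\subsection{Construction of the labels}
For each $j$, choose a maximal subset of $U$ whose points have mutual $N_j$-distances larger than $\delta$. For $x\in U$, let $\ell_j(x)$ be a point of this subset with $N_j(x-\ell_j(x))\le\delta$. By comparing volumes, each point of the subset has boundedly many others within $N_j$-distance $2L+2$. We can thus colour the subset with boundedly many colours, so that distinct points of the same colour have $N_j$-distance larger than $2L+2$.

Fix points $\theta_j\in\Omega_j$. We refine the partition of $U$, keeping boundedly many parts, so that the following holds for $x,y$ in the same part and for every $j$: the points $\ell_j(x)$ and $\ell_j(y)$ have the same colour, and $|e^{ix\cdot\theta_j}-e^{iy\cdot\theta_j}|\le\delta$.

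Let $x\ne y$ be in the same part, and put $z=x-y$ and $J=J_z(s)$. For each $j$, there are two possibilities.
\begin{itemize}
\item If $\ell_j(x)=\ell_j(y)$, then $N_j(z)\le2\delta$, and $|1-e^{iz\cdot\theta}|\le3\delta$ on $\Omega_j$.
\item If $\ell_j(x)\ne\ell_j(y)$, then $N_j(z)>2L$.
\end{itemize}
Hence $\cB(z)=\{j:\ell_j(x)\ne\ell_j(y)\}$.

We now bound $\gamma(z)$ from above. The set $\Omega_0$ and the cells with $j\notin\cB(z)$ contribute at most $C\delta$, by \eqref{eq:low} and the first alternative. For the other cells, we use \eqref{eq:cross} and then \eqref{eq:osc}. This gives
\[
\gamma(z)\le\int_{z\cdot\theta\notin J}\big(1-\cos(z\cdot\theta)\big)\,\mu(\dd\theta)+C\delta\le\mu\{z\cdot\theta\notin J\}+C\delta .
\]
The image of $\Omega_0\cup\bigcup_{j\notin\cB(z)}\Omega_j$ under $\theta\mapsto z\cdot\theta$ is covered by intervals of total length at most $C+2\delta m$, and $f_z\le s$ off $J$. Therefore,
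\[
\mu\{z\cdot\theta\notin J\}\le a|\cB(z)|+s(C+2\delta m)\le a|\cB(z)|+C\delta .
\]
Together with \eqref{eq:lowerB}, we have shown that, for $x,y$ in the same part,
\begin{equation}\label{eq:final}
\big|\gamma(x-y)-a\,\#\{j:\ell_j(x)\ne\ell_j(y)\}\big|\le C\delta .
\end{equation}
Choosing $\delta$ small proves (a).

For (b), we refine the partition once more, according to the set $\cB(x-y_0)$. Let $x,y$ be in the same part, with $\cB(x-y_0)=\cB(y-y_0)=\cB$. For $j\notin\cB$, we have $N_j(x-y)\le2L$, and hence $\ell_j(x)=\ell_j(y)$. By \eqref{eq:final} and \eqref{eq:lowerB},
\[
\gamma(x-y)\le a|\cB|+C\delta\le\gamma(x-y_0)+2C\delta\le1+2C\delta .
\]
This proves (b). \qed

\section{Appendix}

\subsection{Gaussian comparison and concentration}
The first of the following facts is the Sudakov--Fernique inequality with means \cite{Vit}. The second is Gaussian concentration \cite{Led}, and the third is due to Brascamp and Lieb \cite{BrLi}.

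\begin{thm}\label{thm:gauss}
\begin{enumerate}
\item[(i)] Let $X,X'$ be centred Gaussian vectors such that $\E(X_i-X_j)^2\le\E(X_i'-X_j')^2$ for all $i,j$. Then $\E\max_i(X_i+u_i)\le\E\max_i(X_i'+u_i)$ for every deterministic vector $u$.
\item[(ii)] If $g$ is a standard Gaussian vector and $f$ is $K$-Lipschitz, then $\Prob(f(g)\ge\E f(g)+h)\le e^{-h^2/(2K^2)}$ for $h\ge0$.
\item[(iii)] If $\mathcal V$ is smooth and $\nabla^2\mathcal V\ge\mathrm{Id}$, then the probability measure with density proportional to $e^{-\mathcal V}$ has covariance at most $\mathrm{Id}$.
\end{enumerate}
\end{thm}

\subsection{The Yao--Yao partition}

\begin{thm}\label{thm:yy}
For $\delta>0$ there is $m=m(\delta,d)$ with the following property. For every non-zero finite Borel measure on $\R^d$ that vanishes on affine hyperplanes, there are $m$ disjoint open convex sets, each carrying a fraction $1/m$ of the mass, such that every affine hyperplane meets at most $\delta m$ of them.
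\end{thm}

\begin{proof}
By the theorem of Yao and Yao \cite{YY}, in the form proved by Lehec \cite{Leh}, any such measure admits a partition of $\R^d$ into $2^d$ simplicial cones of equal mass, such that every hyperplane misses the interior of at least one cone. Apply this again to the restriction of the measure to each cell, and intersect the new cones with that cell. After $k$ rounds there are $2^{dk}$ open convex cells of equal mass, and a hyperplane meets at most $(2^d-1)^k$ of them.
\end{proof}

\subsection{Verification of Assumption~\ref{ass}}
A set or function is globally subanalytic if it is definable in the real field expanded by the restrictions of analytic functions to compact boxes.

\begin{prop}\label{prop:tame}
Let $f:\R^k\times\R^d\to[0,\infty)$ be globally subanalytic. Then there is $D$ such that the measures $f(c,\theta)\,\dd\theta$, $c\in\R^k$, all satisfy Assumption~\ref{ass} with this $D$. In particular, this applies to all finite-range fields with given $d$ and $R$, and to the measures $\mu+\tau\mu^Q$ of Section~\ref{sec:frsb}.
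\end{prop}

\begin{proof}
A density of the marginal in direction $z$ is
\[
f_{c,z}(t)=|z|^{-1}\,\mathrm{vol}_d\{(\theta,y):z\cdot\theta=t,\ 0<y<f(c,\theta)\}.
\]
These sets form a globally subanalytic family, with parameters $(c,z,t)$ and fibres of dimension at most $d$. By the theorem of Comte, Lion and Rolin \cite{CLR}, the set of parameters for which the $d$-dimensional volume is finite is globally subanalytic, and on this set the volume is a polynomial in globally subanalytic functions and their logarithms. Hence $\{(c,z,s,t):f_{c,z}(t)>s\}$ is definable in $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{vdDM}. In an o-minimal structure, the number of connected components of the members of a definable family is uniformly bounded \cite[Chapter~3]{vdD}. This gives $D$.

For finite-range fields, let $c$ consist of the coefficients $J_z$, and let $f=(2\pi)^{-d}/P$ on $[-\pi,\pi]^d\cap\{P>0\}$ and $f=0$ elsewhere. For $\mu+\tau\mu^Q$, add as parameters $\tau$ and the four bounds on $|\theta_1|$ and $|\theta_2|$ that define $\mu^Q$.
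\end{proof}

\end{document}
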